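\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Sharp monotonicity formulas]{Sharp monotonicity formulas for mean curvature flow with surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that Huisken's Gaussian integral, averaged over base points at the surgery scale, is monotone along mean curvature flow with surgery. This formula has no curvature term, holds at all scales and in all dimensions, and requires no convexity. For a class of neck surgeries containing those of Brendle and Huisken, we prove that Huisken's integral itself is monotone up to an exponentially small error, and we find the optimal exponent and the optimal range of scales. No local surgery procedure can make the error vanish. As an application, surgeries can accumulate only at points whose Gaussian density is almost that of a cylinder or larger.
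\end{abstract}
\maketitle

\section{Introduction}

For a closed $n$-dimensional submanifold $M$ of Euclidean space, put
\[G_\tau(x) = (4\pi\tau)^{-\frac{n}{2}} \, e^{-\frac{|x|^2}{4\tau}}, \qquad F_{p,\tau}(M) = \int_M G_\tau(x-p).\]
Huisken's monotonicity formula \cite{Huisken} states that $F_{p,t_0-t}(M_t)$ is nonincreasing for $t<t_0$ whenever $M_t$ moves by mean curvature. It underlies the local regularity theory \cite{White}, as well as the study of the entropy $\lambda(M) = \sup_{p,\tau} F_{p,\tau}(M)$ initiated in \cite{Colding-Minicozzi}.

Mean curvature flow with surgery was constructed by Huisken and Sinestrari \cite{Huisken-Sinestrari} for two-convex hypersurfaces of dimension $n \geq 3$, by Brendle and Huisken \cite{Brendle-Huisken1}, \cite{Brendle-Huisken2} for mean convex surfaces, and by Haslhofer and Kleiner \cite{Haslhofer-Kleiner} for all $n \geq 2$. See \cite{Daniels-Holgate}, \cite{Mramor-Wang} for extensions, and \cite{Szekelyhidi} for a recent approach without cutting and pasting. A surgery inserts a new piece of surface, and may therefore increase $F_{p,\tau}$. Brendle \cite{Brendle} overcame this for mean convex surfaces in $\mathbb{R}^3$ by means of a curvature weight. He showed that, if the surgeries of \cite{Brendle-Huisken1} are performed on necks of size between $\frac{1}{2H_1}$ and $\frac{1}{H_1}$, then
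\[\int_{M_t} e^{-\frac{H}{200 \, H_1}} \, G_{t_0-t}(x-p)\]
is nonincreasing while $t_0-t \geq \frac{5}{9} \, H_1^{-2}$. Haslhofer and Kleiner \cite{Haslhofer-Kleiner}, and later Haslhofer \cite{Haslhofer}, bounded the accumulated error in Huisken's formula within a blow-up argument, using the spatial separation of surgeries. Mramor and Wang \cite{Mramor-Wang} designed caps which preserve a low-entropy condition.

In this paper, we ask whether Huisken's formula holds as it stands for flows with surgery, and, if not, how small a correction will do. Let $\kappa_k$ denote the probability density proportional to $e^{-k|y|}$, and put
\[\bar{F}^k_{p,\tau}(M) = \int F_{p+y,\tau}(M) \, \kappa_k(y) \, dy.\]
Our first result (Theorem \ref{averaged}) is that $\bar{F}^k_{p,t_0-t}(M_t)$ is nonincreasing in the whole range $t_0-t>0$, in any dimension and codimension and without any convexity assumption. The only requirement is that each surgery removes a definite fraction of the area in a region of diameter $O(\frac{1}{k})$. This applies to the flows in \cite{Brendle-Huisken1} and \cite{Haslhofer-Kleiner}, with $\frac{1}{k}$ a multiple of the surgery scale.

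Our main result (Theorem \ref{main}) concerns surgeries in which a neck is closed off by a slowly tapering cap. Such surgeries exist in every dimension, and they include those considered in \cite{Brendle}. Suppose that the necks have radius at most $r$ and slope at most $\delta$ relative to their axes. Let $\alpha>0$ be arbitrarily small, and choose the surgery parameters accordingly. We show that $\bar{F}^k_{p,t_0-t}(M_t)$ is nonincreasing for $t_0-t \geq \sigma$ as soon as
\[\delta k r + \frac{r^2}{2\sigma} \leq n-1-\alpha.\]
For $n=2$, this removes from Brendle's theorem the curvature weight, the mean convexity, and the lower bound on the size of the necks, and it replaces $\frac{5}{9}$ by any number greater than $\frac{1}{2}$. The averaging takes place at a scale of order $\delta r$, far below the surgery scale. Without averaging, we obtain
\begin{equation}
\label{defect}
\begin{split}
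F_{p,t_0-t_2}(M_{t_2}) &\leq F_{p,t_0-t_1}(M_{t_1}) \\
&\quad + \lambda(M_0) \, \exp \Big ( -\frac{\tau}{\delta^2 r^2} \, \Big ( n-1-\frac{r^2}{2\tau}-\alpha \Big )^2 \Big )
\end{split}
\end{equation}
for $0 \leq t_1 \leq t_2$, provided that $\tau = t_0-t_2>0$ satisfies $\frac{r^2}{2\tau} < n-1-\alpha$. The error does not depend on the number of surgeries.

These results are optimal. The error in (\ref{defect}) cannot be dropped, since every compactly supported modification of the bowl soliton increases some Gaussian integral (Proposition \ref{bowl}). The exponent is sharp at every scale: a single surgery can produce a jump of the same form with $+\alpha$ in place of $-\alpha$, no matter how the cap is designed (Proposition \ref{sharp.exponent}). The threshold $\frac{r^2}{2(n-1)}$ for $\tau$ is sharp as well (Corollary \ref{failure}).

Two ideas are taken from earlier work. Between surgery times, we use Hamilton's extension \cite{Hamilton} of Huisken's formula to positive solutions of the backward heat equation. At surgery times, we test against weights of bounded logarithmic gradient, as Kim and Tonegawa \cite[Section 4.5]{Kim-Tonegawa} do for the area reducing deformations in Brakke's construction \cite{Brakke}. The observation that a surgery has the right sign where the weight is nearly constant also appears in \cite{Haslhofer-Kleiner}. For the sharp result, we compare cross sections as in \cite{Brendle}, but we replace the curvature weight by an integration by parts along the neck.

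In Section \ref{single}, we study a single surgery. Section \ref{euclidean} contains the monotonicity formulas, and a sharp local version of Brendle's result that flows close to a smooth flow have no surgeries. Optimality is proved in Section \ref{optimality}, and Riemannian manifolds are treated in Section \ref{riemannian}.

\section{Weighted area under a single surgery}

\label{single}

Throughout, $n \geq 2$ and the ambient space is $\mathbb{R}^m$ with $m>n$. Unless stated otherwise, $C$ denotes a constant depending only on $n$ and $m$. By a surgery we mean the replacement of a compact piece $N$ of an $n$-dimensional submanifold by another piece $\tilde{N}$.

\begin{definition}
For $k>0$ and $\sigma>0$, let $\mathcal{W}(k,\sigma)$ be the set of positive functions $\phi$ on $\mathbb{R}^m$ such that $\log \phi$ is $k$-Lipschitz and $\log \phi + \frac{|x|^2}{4\sigma}$ is convex. We define $\mathcal{W}(k,0)$ by omitting the convexity condition. A surgery is called $(k,\sigma)$-admissible if $\int_{\tilde{N}} \phi \leq \int_N \phi$ for all $\phi \in \mathcal{W}(k,\sigma)$.
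\end{definition}

The set $\mathcal{W}(k,\sigma)$ is invariant under rigid motions, and $\mathcal{W}(k,\tau) \subset \mathcal{W}(k,\sigma)$ for $\tau \geq \sigma$.

\begin{lemma}
\label{area.drop}
Suppose that $N \cup \tilde{N}$ has diameter at most $d$, and that $|\tilde{N}| \leq e^{-kd} \, |N|$. Then the surgery is $(k,0)$-admissible.
\end{lemma}

\textbf{Proof.}
If $\log \phi$ is $k$-Lipschitz, then $\sup_{\tilde{N}} \phi \leq e^{kd} \inf_N \phi$. The claim follows. \\

Each surgery in \cite{Haslhofer-Kleiner} on a neck of radius $r$ reduces the area in a ball of radius $5\Gamma r$ by a fixed factor $\omega<1$ (see \cite[Section 2.1]{Haslhofer-Kleiner}). Thus, it is $(k,0)$-admissible for $k = \frac{1}{10 \Gamma r} \log \frac{1}{\omega}$.

To reach much larger values of $k$, we need to use the shape of the cap. For the rest of this section we take $m=n+1$, and we write points as $(y,z) \in \mathbb{R}^n \times \mathbb{R}$. The next lemma compares cross sections. It plays the role of Lemmas 2.1 and 2.2 in \cite{Brendle}.

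\begin{lemma}
\label{cross.section}
Let $\eta>0$ be sufficiently small depending on $n$, let $\sigma \geq \frac{1}{2(n-1)}$, and let $\rho \in [0,1]$. Suppose that $\gamma,\tilde{\gamma}: S^{n-1} \to \mathbb{R}^n$ and $J: S^{n-1} \to \mathbb{R}$ are continuous and satisfy
\[|\gamma(\omega)-\omega| \leq \eta, \qquad |J-1| \leq \eta, \qquad |\tilde{\gamma}-\gamma| \leq \eta \, (1-\rho).\]
If $\phi$ is a positive function on $\mathbb{R}^n$ and $\log \phi + \frac{|y|^2}{4\sigma}$ is convex, then
\[\int_{S^{n-1}} \phi(\rho \tilde{\gamma}) \, J \leq e^{\frac{1-\rho^2}{4\sigma} + C\eta(1-\rho)} \int_{S^{n-1}} \phi(\gamma) \, J.\]
\end{lemma}

\textbf{Proof.}
We may assume that $\rho<1$. Let $P$ be the probability measure proportional to $J \, d\omega$, and put $A = \int \phi(\gamma) \, dP$. The mean $\bar{\gamma}$ of $\gamma$ with respect to $P$ is $O(\eta)$, and its covariance matrix $\Sigma$ equals $\frac{1}{n} \, \text{\rm id} + O(\eta)$. Given $\xi \in \mathbb{R}^n$ with $|\xi| \leq \eta$, the function
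\[f = 1 + \langle \Sigma^{-1}(\xi-\bar{\gamma}),\gamma-\bar{\gamma} \rangle = 1+O(\eta)\]
is positive and satisfies $\int f \, dP = 1$ and $\int \gamma \, f \, dP = \xi$. Applying Jensen's inequality to the convex function $\phi \, e^{\frac{|y|^2}{4\sigma}}$ gives
\[\phi(\xi) \leq \int \phi(\gamma) \, e^{\frac{|\gamma|^2}{4\sigma}} \, f \, dP \leq e^{\frac{1}{4\sigma}+C\eta} \, A.\]
We now write $\rho \tilde{\gamma} = \rho \gamma + (1-\rho) \, \xi$, where $\xi = \frac{\rho}{1-\rho} \, (\tilde{\gamma}-\gamma)$ satisfies $|\xi| \leq \eta$ at each point of $S^{n-1}$. The convexity assumption implies
\[\phi(\rho \tilde{\gamma}) \leq \phi(\gamma)^\rho \, \phi(\xi)^{1-\rho} \, e^{\frac{\rho(1-\rho)}{4\sigma} \, |\gamma-\xi|^2} \leq \phi(\gamma)^\rho \, A^{1-\rho} \, e^{\frac{1-\rho^2}{4\sigma}+C\eta(1-\rho)}.\]
Since $\int \phi(\gamma)^\rho \, dP \leq A^\rho$, the lemma follows. \\

\begin{definition}
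\label{tapered}
Let $0<\delta \leq \eta$ and $b \geq \frac{1}{\eta}$. An $(\eta,\delta)$-surgery of size $r$ and length $b$ is a surgery which, after a rigid motion and a dilation by the factor $\frac{1}{r}$, has the form
\[N = \{(\gamma(\omega,s),s)\}, \qquad \tilde{N} = \{(\rho(s) \, \tilde{\gamma}(\omega,s),s)\},\]
where $(\omega,s) \in S^{n-1} \times [0,b]$ and the following conditions hold:
\begin{itemize}
\item[(i)] $|\gamma-\omega| + |\nabla(\gamma-\omega)| \leq \eta$, $|\partial_s \gamma| \leq \delta$, and $|\partial_s \nabla \gamma| + |\partial_s^2 \gamma| \leq 1$.
\item[(ii)] $\rho$ is continuous and nonincreasing on $[0,b]$, with $\rho(0)=1$ and $\rho(b)=0$. On $[0,b)$, it is of class $C^1$ and satisfies
\[\rho \, \sqrt{1+\rho'^2} \; e^{\frac{1-\rho^2}{2}} \leq e^{\eta(1-\rho)}.\]
\item[(iii)] $|\tilde{\gamma}-\gamma| + |\nabla(\tilde{\gamma}-\gamma)| + |\partial_s(\tilde{\gamma}-\gamma)| \leq \eta \, (1-\rho)$.
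\end{itemize}
Here $\nabla$ denotes the derivative in $\omega$. The point corresponding to $(0,\frac{b}{2})$ is called the center of the surgery.
\end{definition}

\begin{lemma}
\label{BH}
Given $\eta>0$, there exist positive numbers $\delta_*$, $\Lambda_*$ and a positive function $E_*(\Lambda)$ such that the following holds for $\hat{\delta}<\delta_*$, $\Lambda>\Lambda_*$, and $\varepsilon<E_*(\Lambda)$. A $\Lambda$-surgery on an $(\hat{\alpha},\hat{\delta},\varepsilon,L)$-neck of size $r$ in the sense of \cite{Brendle-Huisken1} is an $(\eta,C\varepsilon)$-surgery of size $r$ and length $b = \Lambda+2\Lambda^{\frac{1}{4}}$.
\end{lemma}

\textbf{Proof.}
We use the description of the surgery in \cite[Section 2]{Brendle}. The map $\gamma$ is $O(\varepsilon)$-close in $C^2$ to a curve which does not depend on $s$, and the $C^1$-distance of this curve from the unit circle tends to $0$ with $\hat{\delta}$. This gives (i). The profile $\rho$ is built from the functions
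\[\rho_1(s) = 1-e^{-\frac{4\Lambda}{s}}, \qquad \rho_2(s) = a \, \sqrt{\frac{b-s}{a+b-s}},\]
where $a = 1-e^{-4}+O(\Lambda^{-\frac{1}{4}}) < 1$. We have $\rho=\rho_1$ on $(0,\Lambda]$ and $\rho=\rho_2$ on $[\Lambda+\Lambda^{\frac{1}{4}},b]$. In between, $\rho$ is a smoothing of $\min\{\rho_1,\rho_2\}$ such that $\rho \leq \rho_1$ and $\rho'$ is a convex combination of $\rho_1'$ and $\rho_2'$.

On $(0,\Lambda]$, we have $\rho'^2 = \frac{1}{16\Lambda^2} \, (\frac{4\Lambda}{s})^4 \, e^{-\frac{4\Lambda}{s}} \, (1-\rho) \leq \Lambda^{-2} \, (1-\rho)$. On $[\Lambda,\Lambda+\Lambda^{\frac{1}{4}}]$, we have $\rho'^2 \leq C\Lambda^{-1}$ and $1-\rho \geq e^{-4}$. Since $\rho \, e^{\frac{1-\rho^2}{2}} \leq 1$, condition (ii) holds in both regions if $\Lambda$ is large. Near the tip, we argue as in \cite{Brendle}. Put $w = \frac{a}{a+b-s} \in (0,1]$. The inequality $1-w+\frac{w^4}{4} \leq e^{-w}$ gives
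\[\rho^2 \, (1+\rho'^2) \, e^{1-\rho^2} = a^2 \, \Big ( 1-w+\frac{w^4}{4} \Big ) \, e^{1-a^2+a^2 w} \leq a^2 \, e^{1-a^2} \leq 1.\]
This proves (ii).

Finally, the left hand side in (iii) vanishes for $s \leq \Lambda^{\frac{1}{4}}$. For $\Lambda^{\frac{1}{4}} \leq s \leq \frac{\Lambda}{4}$, it is $O(\varepsilon)$, while $1-\rho \geq e^{-4\Lambda^{3/4}}$. For $s \geq \frac{\Lambda}{4}$, it tends to $0$ with $\hat{\delta}$ and $\varepsilon$, uniformly in $\Lambda$, while $1-\rho \geq e^{-16}$. This proves (iii). \\

Condition (ii) does not involve $n$. Therefore, the same profile yields an $(\eta,\delta)$-surgery on every sufficiently round neck of slope at most $\delta$, in any dimension: it suffices to let $\tilde{\gamma}$ interpolate from $\gamma$ to $\omega$ over the interval $[\frac{\Lambda}{4},\frac{\Lambda}{2}]$.

\begin{proposition}
\label{single.surgery}
Given $\alpha \in (0,1)$, there exists $\eta_* = \eta_*(n,\alpha)>0$ with the following property. Suppose that $\eta \leq \eta_*$, and that $k,\sigma,r>0$ satisfy
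\begin{equation}
\label{condition}
\delta k r + \frac{r^2}{2\sigma} \leq n-1-\alpha.
\end{equation}
Then every $(\eta,\delta)$-surgery of size at most $r$ is $(k,\sigma)$-admissible. In fact, $\int_{\tilde{N}} \phi \leq \theta \int_N \phi$ for all $\phi \in \mathcal{W}(k,\sigma)$, where $\theta<1$ depends only on $n$, $\alpha$, and upper bounds for $kr$ and for the length $b$.
\end{proposition}

\textbf{Proof.}
Condition (\ref{condition}) persists if $r$ is decreased. By scaling, we may thus assume that the size of the surgery is $r=1$. We may also take $\eta=\eta_*$. Put
\[\mu = n-1-\frac{1}{2\sigma} \geq \alpha, \qquad v = \frac{1-\rho^2}{2}.\]
Then $1-\rho \leq 2v$ and $\rho \, e^v \leq 1$. By (ii), we have $\rho \, \sqrt{1+\rho'^2} \leq e^{-v+2\eta v} \leq 1$. In particular,
\begin{equation}
\label{profile}
0 \leq v' = \rho \, |\rho'| \leq 1, \qquad \frac{\rho'^2}{1+\rho'^2} \leq 1-\rho^2 = 2v.
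\end{equation}

We first compare the area elements. Let $j,\tilde{j}$ denote the Jacobians of the maps $\gamma(\cdot,s),\tilde{\gamma}(\cdot,s)$, and let $\mathbf{n},\tilde{\mathbf{n}}$ denote their outward unit normals in $\mathbb{R}^n$. The area elements of $N$ and $\tilde{N}$ are
\[J = j \, \sqrt{1+w^2}, \qquad \tilde{J} = \rho^{n-1} \, \tilde{j} \, \sqrt{1+\tilde{w}^2},\]
where $w = \langle \partial_s \gamma,\mathbf{n} \rangle$ and $\tilde{w} = \langle \rho' \tilde{\gamma} + \rho \, \partial_s \tilde{\gamma},\tilde{\mathbf{n}} \rangle$. Let $a = (1+2\eta) \, |\rho'|$. By (i) and (iii), we have $|w| \leq \delta$, $\tilde{j} \leq e^{C\eta v} \, j$, and $|\tilde{w}| \leq a+|w|+C\eta v$. Moreover,
\[\sqrt{1+(a+|w|)^2} \leq \sqrt{1+w^2} \, \big ( \sqrt{1+a^2}+\delta a \big ),\]
and (\ref{profile}) implies $1+a^2 \leq e^{C\eta v} \, (1+\rho'^2)$. Consequently,
\[\tilde{J} \leq e^{C\eta v} \, \rho^{n-1} \, \big ( \sqrt{1+\rho'^2} + (1+2\eta) \, \delta \, |\rho'| \big ) \, J.\]

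Now let $\phi \in \mathcal{W}(k,\sigma)$, and define
\[I(s) = \int_{S^{n-1}} \phi(\gamma,s) \, J, \qquad \tilde{I}(s) = \int_{S^{n-1}} \phi(\rho \tilde{\gamma},s) \, \tilde{J}.\]
We apply Lemma \ref{cross.section}, with $C\eta$ in place of $\eta$, and note that $\frac{1-\rho^2}{4\sigma} = (n-1-\mu) \, v$. Using (ii) and the inequality $(\rho \, e^v)^{n-2} \leq 1$, we obtain
\begin{equation}
\label{slices}
\tilde{I} \leq \big ( e^{-(\mu-C\eta) v} + (1+C\eta) \, \delta \, e^v \, v' \big ) \, I.
\end{equation}

Where $v$ is small, the term $\delta v'$ may exceed the gain $\mu v$. We handle it by an integration by parts. By (i), the function $\log I$ is Lipschitz with constant $K = k \sqrt{1+\delta^2}+C$, and (\ref{condition}) gives $\delta K \leq \mu-\alpha+C\eta$. Put $\zeta = \sqrt{\eta}$ and
\[h = (1+2\zeta) \, \max \{0,\min\{v,2\zeta-v\}\}.\]
This is a nonnegative function of $s$ with $|h'| \leq 2$ and $h(0)=h(b)=0$. Hence, $\int_0^b h' I = -\int_0^b h I' \leq K \int_0^b h I$. Combining this with (\ref{slices}) gives
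\[\int_0^b \tilde{I} - \int_0^b I \leq \int_0^b (E_1+E_2) \, I,\]
where
\[E_1 = e^{-(\mu-C\eta) v} - 1 + \delta K h, \qquad E_2 = \delta \, \big ( (1+C\eta) \, e^v \, v' - h' \big ).\]
Let $\eta$ be sufficiently small. If $v \leq 2\zeta$, then
\[E_1 \leq -(\mu-C\zeta) \, v + (\mu-\alpha+C\zeta) \, v \leq -\frac{\alpha v}{4}.\]
If $v>2\zeta$, then $h=0$ and $E_1 \leq e^{-\frac{\alpha v}{2}}-1 \leq -\frac{\alpha v}{4}$. Next, if $v<\zeta$, then $h' = (1+2\zeta) \, v'$, and so $E_2 \leq 0$. If $v \geq \zeta$, then $E_2 \leq C\eta \leq C\zeta v \leq \frac{\alpha v}{8}$. Altogether,
\[\int_{\tilde{N}} \phi \leq \int_0^b \Big ( 1-\frac{\alpha v}{8} \Big ) \, I \, ds.\]
Since $v(b)=\frac{1}{2}$ and $v' \leq 1$, we have $v \geq \frac{1}{4}$ on $[b-\frac{1}{4},b]$. Moreover, $I \geq \frac{1}{b} \, e^{-Kb} \int_N \phi$ everywhere. Thus, the proposition holds with $\theta = 1-\frac{\alpha}{128 \, b} \, e^{-Kb}$. \\

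\section{Monotonicity formulas in Euclidean space}

\label{euclidean}

By a flow with surgery we mean a family $M_t$, $t \in [0,T]$, of closed immersed $n$-dimensional submanifolds of $\mathbb{R}^m$ which moves smoothly by mean curvature except at finitely many times. At such a time, $M_{t+}$ is obtained from $M_{t-}$ by performing finitely many surgeries on non-overlapping pieces, and possibly discarding further pieces. In the statements below, $t-$ counts as earlier than $t+$.

\begin{proposition}
\label{general.weight}
Let $M_t$ be a flow with surgery all of whose surgeries are $(k,\sigma)$-admissible. Let $\tau_0>0$, $\tau_0 \geq \sigma$, and $\phi \in \mathcal{W}(k,\tau_0)$. For $\tau \geq \tau_0$, define
\[\phi_\tau = \Big ( \frac{\tau}{\tau_0} \Big )^{\frac{m-n}{2}} \, e^{(\tau-\tau_0) \Delta} \, \phi.\]
Then $\int_{M_t} \phi_{t_0-t}$ is nonincreasing for $t_0-t \geq \tau_0$.
\end{proposition}

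\textbf{Proof.}
We claim that $\phi_\tau \in \mathcal{W}(k,\tau)$. The inequality $\phi(x) \leq e^{k|x-x'|} \, \phi(x')$ is preserved under convolution, so $\log \phi_\tau$ is $k$-Lipschitz. Put $\psi = \phi \, e^{\frac{|x|^2}{4\tau_0}}$. Completing the square, we find
\[\phi_\tau(x) \, e^{\frac{|x|^2}{4\tau}} = c(\tau,\tau_0) \int_{\mathbb{R}^m} e^{-\frac{\tau \, |y|^2}{4\tau_0(\tau-\tau_0)}} \, \psi \Big ( \frac{\tau_0}{\tau} \, x + y \Big ) \, dy\]
for $\tau>\tau_0$. As $\psi$ is log-convex, so is the right hand side, by H\"older's inequality. This proves the claim. In particular, the integral does not increase at surgery times.

Between surgery times, we use the computation of Huisken and Hamilton \cite{Huisken}, \cite{Hamilton}. For later use, we allow the normal velocity to be $\vec{H}+P$. Let $\tau=t_0-t$, $\Psi = \phi_\tau$, and $Z = \vec{H}-(D \log \Psi)^\perp$. The first variation formula and the identity $\int_{M_t} (\text{\rm div}_{M_t} D\Psi + \langle \vec{H},D\Psi \rangle) = 0$ give
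\[\frac{d}{dt} \int_{M_t} \Psi = \int_{M_t} \Big ( \partial_t \Psi + \text{\rm div}_{M_t} D\Psi + \frac{|(D\Psi)^\perp|^2}{\Psi} - (|Z|^2+\langle Z,P \rangle) \, \Psi \Big ).\]
Since $\partial_t \Psi + \Delta_{\mathbb{R}^m} \Psi = -\frac{m-n}{2\tau} \, \Psi$, the first three terms add up to $-\Psi$ times the trace of $D^2 \log \Psi + \frac{1}{2\tau} \, \text{\rm id}$ over the normal space. This trace is nonnegative by the claim. Therefore,
\begin{equation}
\label{forcing}
\frac{d}{dt} \int_{M_t} \Psi \leq \frac{1}{4} \int_{M_t} |P|^2 \, \Psi.
\end{equation}
In the present situation $P=0$, and the proof is complete. \\

Suppose that $g$ is a positive integrable function and $\log g$ is $k$-Lipschitz. Then $G_{\tau_0} * g \in \mathcal{W}(k,\tau_0)$, because $e^{\frac{|x|^2}{4\tau_0}} \, (G_{\tau_0} * g)$ is a superposition of exponentials of linear functions. Moreover, $\phi = G_{\tau_0} * g$ evolves to $\phi_\tau = G_\tau * g$. Taking $g = \kappa_k(\cdot-p)$, we obtain our first formula.

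\begin{theorem}
\label{averaged}
Let $M_t$ be a flow with surgery all of whose surgeries are $(k,\sigma)$-admissible. Then, for all $p$ and $t_0$, the function $\bar{F}^k_{p,t_0-t}(M_t)$ is nonincreasing as long as $t_0-t>0$ and $t_0-t \geq \sigma$. In particular, if each surgery satisfies the hypothesis of Lemma \ref{area.drop}, then this function is nonincreasing for all $t<t_0$.
\end{theorem}

We next turn to Huisken's integral itself.

\begin{theorem}
\label{unaveraged}
Let $M_t$ be a flow with surgery all of whose surgeries are $(k,\sigma)$-admissible. Suppose that $0 \leq t_1 \leq t_2$, and that $\tau = t_0-t_2$ satisfies $\tau \geq \max\{\sigma,k^{-2}\}$. Then
\[F_{p,t_0-t_2}(M_{t_2}) \leq F_{p,t_0-t_1}(M_{t_1}) + C \, \lambda(M_0) \, (k^2 \tau)^m \, e^{-k^2 \tau}.\]
The error term can be omitted if each surgery at a time $t \in [t_1,t_2]$ takes place in the ball of radius $2k \, (t_0-t)$ around $p$.
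\end{theorem}

\textbf{Proof.}
We may assume that $p=0$. Define
\[\phi(x) = G_\tau(x) \, \exp \Big ( \frac{(|x|-2k\tau)_+^2}{4\tau} \Big ), \qquad g(x) = e^{-k \, (|x|-2k\tau)_+}.\]
Then $\phi = G_\tau$ for $|x| \leq 2k\tau$, and $\phi = (4\pi\tau)^{-\frac{n}{2}} \, e^{-k^2\tau} \, g$ for $|x| \geq 2k\tau$. Hence, $\phi \in \mathcal{W}(k,\tau)$. Using this function with $t_0-t$ in place of $\tau$, we see that a surgery at time $t$ within the ball of radius $2k \, (t_0-t)$ does not increase $F_{0,t_0-t}$. This proves the last statement.

Since $\log g$ is $k$-Lipschitz and $k^2\tau \geq 1$, integration over a ball of radius $\frac{1}{k}$ shows that $(4\pi\tau)^{-\frac{n}{2}} \, g \leq C k^m \, G_\tau * g$. Therefore,
\[G_\tau \leq \phi \leq G_\tau + C k^m \, e^{-k^2\tau} \, G_\tau * g.\]
We apply Proposition \ref{general.weight} to $\phi$. As the heat flow preserves the second inequality, we obtain
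\[F_{0,\tau}(M_{t_2}) \leq \int_{M_{t_1}} \phi_{t_0-t_1} \leq F_{0,t_0-t_1}(M_{t_1}) + C k^m \, e^{-k^2\tau} \int_{M_{t_1}} G_{t_0-t_1} * g.\]
Applying the same proposition to $G_\tau * g$ gives
\[\int_{M_{t_1}} G_{t_0-t_1} * g \leq \int_{M_0} G_{t_0} * g \leq \lambda(M_0) \int_{\mathbb{R}^m} g \leq C \, \lambda(M_0) \, (k\tau)^m.\]
This completes the proof. \\

We can now prove our main result. By Lemma \ref{BH}, it applies to the flows considered in \cite{Brendle}, with $r = H_1^{-1}$ and $\delta = C\varepsilon$.

\begin{theorem}
\label{main}
Given $\alpha \in (0,1)$, there exists $\eta_* = \eta_*(n,\alpha)>0$ with the following property. Let $M_t$ be a flow with surgery in $\mathbb{R}^{n+1}$ all of whose surgeries are $(\eta,\delta)$-surgeries of size at most $r$, where $\eta \leq \eta_*$. Then, for all $p$ and $t_0$:
\begin{itemize}
\item[(a)] If $k,\sigma>0$ satisfy $\delta k r + \frac{r^2}{2\sigma} \leq n-1-\alpha$, then $\bar{F}^k_{p,t_0-t}(M_t)$ is nonincreasing for $t_0-t \geq \sigma$.
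\item[(b)] The inequality (\ref{defect}) holds whenever $0 \leq t_1 \leq t_2 < t_0$ and $\tau=t_0-t_2$ satisfies $\frac{r^2}{2\tau} < n-1-\alpha$.
\item[(c)] If the surgeries have length at most $b$, then $\bar{F}^{c/r}_{p,t_0-t}(M_t)$ is nonincreasing for all $t<t_0$. Here, $c>0$ depends only on $n$, $\alpha$, and $b$.
\end{itemize}
\end{theorem}

\textbf{Proof.}
Part (a) follows from Proposition \ref{single.surgery} and Theorem \ref{averaged}. Taking $\phi=1$ in Proposition \ref{single.surgery}, we obtain $|\tilde{N}| \leq \theta \, |N|$. Since $N \cup \tilde{N}$ has diameter at most $2br$, part (c) follows from Lemma \ref{area.drop} and Theorem \ref{averaged}.

To prove (b), we apply Proposition \ref{single.surgery} with $\frac{\alpha}{2}$ in place of $\alpha$, and with
\[\sigma=\tau, \qquad k = \frac{1}{\delta r} \, \Big ( n-1-\frac{r^2}{2\tau}-\frac{\alpha}{2} \Big ).\]
Then $k^2\tau \geq \frac{\alpha^2}{8n\delta^2}$, which is as large as we wish if $\eta_*$ is small. Hence,
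\[C \, (k^2\tau)^{n+1} \, e^{-k^2\tau} \leq e^{-(1-\frac{\alpha}{2n})^2 \, k^2\tau}.\]
As $(1-\frac{\alpha}{2n}) \, \delta k r \geq n-1-\frac{r^2}{2\tau}-\alpha$, the inequality (\ref{defect}) follows from Theorem \ref{unaveraged}. \\

The following application should be compared with Corollary 3.3 and Theorem 3.4 in \cite{Brendle}. The constant $1.01$ used there is replaced by a number arbitrarily close to $\lambda(S^{n-1})$, the Gaussian density of the shrinking cylinder. The sizes of the surgeries need not be comparable to each other.

\begin{theorem}
\label{regularity}
Given $\alpha>0$, there exists $\eta>0$ with the following property. Let $M_t^{(j)}$ be a sequence of flows with surgery in $\mathbb{R}^{n+1}$ with $\sup_j |M_0^{(j)}| < \infty$. Suppose that all surgeries of $M_t^{(j)}$ are $(\eta,\eta)$-surgeries of length at most $b$ and size at most $r_j$, where $b$ is fixed and $r_j \to 0$. Suppose further that $M_t^{(j)}$ has a surgery with center $p_j \to \bar{p}$ at a time $t_j \to \bar{t}$. If $0 \leq t < \bar{t}$ and the area measures of $M_t^{(j)}$ converge weakly to $\bar{\mu}_t$, then
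\[\int G_{\bar{t}-t}(x-\bar{p}) \, d\bar{\mu}_t \geq \lambda(S^{n-1})-\alpha.\]
\end{theorem}

\textbf{Proof.}
Recall that $\lambda(S^{n-1}) = F_{0,\frac{1}{2(n-1)}}(S^{n-1} \times \mathbb{R})$. We choose $\sigma>\frac{1}{2(n-1)}$, $q>1$, and $k$ such that $\bar{F}^{k/q}_{0,q^2\sigma}(S^{n-1} \times \mathbb{R}) > \lambda(S^{n-1})-\alpha$. If $\eta$ is small enough, then every $(\eta,\eta)$-surgery of size $1$ with center $p$ satisfies $\bar{F}^{k/q}_{p,q^2\sigma}(N) > \lambda(S^{n-1})-\alpha$. By Proposition \ref{single.surgery}, we may also assume that it is $(k,\sigma)$-admissible, and that $|\tilde{N}| \leq \theta \, |N|$ for a fixed $\theta<1$ if its length is at most $b$.

We begin with a point-picking argument. Suppose that there is a surgery whose size $r$ exceeds $q$ times that of the given one, and whose center $p'$ and time $t'$ satisfy $|p'-p_j|+|t'-t_j|^{\frac{1}{2}} \leq r^{\frac{1}{4}}$. In that case we pass to this surgery, and repeat. The process terminates, and the total displacement is at most $\sum_{i \geq 0} (q^{-i} r_j)^{\frac{1}{4}} \to 0$. We may therefore assume that no such surgery exists.

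Let $R$ be $q$ times the size of the given surgery. For $t' \leq t_j$, put
\[\tau = t_j+\sigma R^2-t', \qquad \Psi(x,t') = (G_\tau * \kappa_{k/R})(x-p_j).\]
The integral of $\Psi$ at time $t_j-$ exceeds $\lambda(S^{n-1})-\alpha$. This integral is nonincreasing between surgeries, and also under surgeries of size at most $R$. The function $G_\tau * \kappa_{k/R}$ is radial, decreasing in $|x|$, and belongs to $\mathcal{W}(k/R,\tau)$. This implies $|D \log \Psi| \leq \frac{|x-p_j|}{2\tau}$.

Consider a surgery of size $r>R$ at a time $t'<t_j$, and let $d$ be the distance of its center from $p_j$. Then $d+\sqrt{\tau}>r^{\frac{1}{4}}$, and $N \cup \tilde{N}$ lies in the ball of radius $br$ around the center. Let $j$ be large.

\textit{Case 1:} Suppose that $d \leq \tau \, r^{-\frac{1}{2}}$. Then $\tau \geq \frac{1}{2} \, r^{\frac{3}{4}}$, and so $|D \log \Psi| \leq r^{-\frac{1}{2}}$ on that ball. Thus, the oscillation of $\log \Psi$ is at most $2b \, r^{\frac{1}{2}} \leq \log \frac{1}{\theta}$, and the surgery does not increase the integral.

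\textit{Case 2:} Suppose that $d > \tau \, r^{-\frac{1}{2}}$. Then $d \geq \frac{1}{2} \, r^{\frac{1}{4}} \geq \frac{1}{2} \, R^{\frac{1}{4}}$ and $\frac{d^2}{\tau} \geq \frac{1}{2} \, r^{-\frac{1}{4}}$. On $\tilde{N}$, we have $|x-p_j| \geq \frac{d}{2}$. Splitting the convolution at $|y|=\frac{d}{4}$ gives
\[\Psi \leq C \, \tau^{-\frac{n}{2}} \, \big ( e^{-\frac{d^2}{64\tau}} + e^{-\frac{kd}{8R}} \big ) \leq C \, r^{-\frac{n}{4}} \, e^{-\frac{1}{256} \, r^{-1/4}} + C \, R^{-n} \, e^{-\frac{k}{16} \, R^{-3/4}}\]
on $\tilde{N}$. The right hand side tends to $0$ uniformly as $j \to \infty$. On the other hand, the total area of all the caps $\tilde{N}$ is at most $(1-\theta)^{-1} \, |M_0^{(j)}|$. Hence, these surgeries increase the integral by $o(1)$ in total.

We conclude that $\int_{M_t^{(j)}} \Psi(\cdot,t) \geq \lambda(S^{n-1})-\alpha-o(1)$. Since $\Psi(\cdot,t)$ converges uniformly to $G_{\bar{t}-t}(\cdot-\bar{p})$ and the areas are bounded, the theorem follows. \\

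By \cite{Stone}, we have $\lambda(S^{n-1})>\sqrt{2}$. Thus, if $\alpha<\sqrt{2}-1$ and the flows converge weakly to a limit which is smooth and of multiplicity one near $(\bar{p},\bar{t})$, with $\bar{t}>0$, then a fixed neighborhood of this point contains no surgeries for $j$ large.

\section{Optimality}

\label{optimality}

In this section, we work in $\mathbb{R}^{n+1}$ and bound the jump of $F_{p,\tau}$ from below by calibration arguments. These are related to the foliations by shrinkers in \cite{ADS}, and to the observation in \cite{Mramor-Wang} that capping off a cylinder raises its entropy.

Let $\tilde{\Omega} \subset \Omega$ be smooth compact domains, and suppose that the removed set $S = \Omega \setminus \tilde{\Omega}$ is contained in $\{z>0\}$. We assume that, in a neighborhood of the slab $\{0 \leq z \leq b\}$, the domain $\Omega$ is given by $\{|y| \leq u(z)\}$, where $u>0$ and $u' \leq 0$. Put
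\[\ell = \sqrt{1+u'^2}+u' \in (0,1], \qquad \xi = \frac{\ell \, y}{u}, \qquad V = \frac{(2\xi,1-|\xi|^2)}{1+|\xi|^2}.\]
Then $V$ is a unit vector field which agrees with the outward normal along $\partial \Omega$. Inside $\Omega$, we have $1-|\xi|^2 \geq 1-\ell^2 = 2\ell \, |u'|$; in particular, $V_z \geq 0$. For $k,\tau>0$, let
\[p = (0,-2k\tau), \qquad \phi = e^{-\frac{|x|^2}{4\tau}-kz},\]
so that $G_\tau(x-p) = (4\pi\tau)^{-\frac{n}{2}} \, e^{-k^2\tau} \, \phi$. A direct calculation gives
\begin{equation}
\label{divergence}
\begin{split}
\frac{1+|\xi|^2}{2\phi} \, \text{\rm div}(\phi V) &= \frac{\ell}{u} \, \Big ( n-1+\frac{1-|\xi|^2}{1+|\xi|^2} \Big ) - \frac{u \, |\xi|^2}{2\ell\tau} \\
&\quad - \frac{1}{2} \, \Big ( k+\frac{z}{2\tau} \Big ) \, (1-|\xi|^2) - \frac{2 \, |\xi|^2}{1+|\xi|^2} \, \Big ( \frac{\ell'}{\ell}-\frac{u'}{u} \Big ).
\end{split}
\end{equation}

\begin{lemma}
\label{calibration}
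In this setting, we have
\[\int_{\partial \tilde{\Omega}} \phi - \int_{\partial \Omega} \phi \geq -\int_{S \cap \{z<b\}} \text{\rm div}(\phi V) - |\partial \Omega| \, e^{-kb}.\]
\end{lemma}

\textbf{Proof.}
Let $\chi(z)$ be a nonincreasing cutoff function which vanishes for $z \geq b$. We apply the divergence theorem to $\chi \phi V$ on $\Omega$ and on $\tilde{\Omega}$, and subtract. The contributions of $\partial \Omega \cap \partial \tilde{\Omega}$ cancel. Since $|V|=1$ and $\chi' \, V_z \leq 0$, we obtain
\[\int_{\partial \Omega} \chi \phi - \int_{\partial \tilde{\Omega}} \chi \phi \leq \int_S \text{\rm div}(\chi \phi V) \leq \int_S \chi \, \text{\rm div}(\phi V).\]
We now let $\chi$ increase to the characteristic function of $\{z<b\}$, and observe that $\phi \leq e^{-kb}$ for $z \geq b$. \\

\begin{corollary}
\label{failure}
Suppose that $S$ is nonempty and $\inf_S z = 0$. Assume either that $u'(0)<0$ and $\tau>0$ is arbitrary, or that $u \equiv 1$ and $\tau \leq \frac{1}{2(n-1)}$. Then $F_{p,\tau}(\partial \tilde{\Omega}) > F_{p,\tau}(\partial \Omega)$ if $k$ is sufficiently large.
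\end{corollary}

\textbf{Proof.}
In the first case, we decrease $b$ so that $u'<0$ on $[0,b]$; then $1-|\xi|^2$ has a positive lower bound. In both cases, (\ref{divergence}) gives $\text{\rm div}(\phi V) \leq -(1-|\xi|^2) \, \phi$ for $k$ large. As $S \cap \{z<\frac{b}{2}\}$ has positive volume, the right hand side in Lemma \ref{calibration} is at least $c \, e^{-\frac{kb}{2}} - |\partial \Omega| \, e^{-kb}$, where $c>0$ does not depend on $k$. This is positive for $k$ large. \\

The first case shows that Huisken's formula fails, at every scale, in the typical situation of a rotationally symmetric neckpinch, where the neck narrows towards the part that is removed. In the second case the neck is an exact cylinder, so $\delta$ may be taken arbitrarily small. Since $\bar{F}^k_{p,\tau} \to F_{p,\tau}$ as $k \to \infty$, the threshold $\frac{r^2}{2(n-1)}$ in parts (a) and (b) of Theorem \ref{main} cannot be lowered.

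\begin{proposition}
\label{sharp.exponent}
Given $\alpha \in (0,1)$, there exists $\eta>0$ such that, for all $b>1$ and $A>0$, the following holds if $\delta>0$ is sufficiently small. Suppose that
\[|u-1|+|u''| \leq \eta, \qquad -\delta \leq u' \leq -(1-\eta) \, \delta\]
on $[0,b]$. Suppose further that $|\partial \Omega| \leq A$, and that $S \cap \{z \leq b-1\}$ has volume at least $\frac{1}{A}$. Then, for every $\tau \geq \alpha$, there is a point $p$ such that
\[F_{p,\tau}(\partial \tilde{\Omega}) - F_{p,\tau}(\partial \Omega) \geq \exp \Big ( -\frac{\tau}{\delta^2} \, \Big ( \Big ( n-1-\frac{1}{2\tau} \Big )_+ + \alpha \Big )^2 \Big ).\]
\end{proposition}

\textbf{Proof.}
Define $k$ by $\delta k = (n-1-\frac{1}{2\tau})_+ + \frac{\alpha}{2}$. In this proof, $C$ may depend on $\alpha$. We may assume that $\delta \leq \eta$ and $k \geq 2+\frac{1}{\tau}$. Since $1-|\xi|^2 \geq 2 \, (1-C\eta) \, \delta$, the right hand side of (\ref{divergence}) is at most
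\[n-1-\frac{1}{2\tau} - \Big ( \frac{k}{2}-1-\frac{1}{2\tau} \Big ) \, (1-|\xi|^2) + C\eta \leq -\frac{\alpha}{2}+C\eta.\]
Hence, $\text{\rm div}(\phi V) \leq -\frac{\alpha}{4} \, \phi$ if $\eta$ is small. By Lemma \ref{calibration}, there is a constant $c = c(\alpha,b,A)>0$ such that
\[\int_{\partial \tilde{\Omega}} \phi - \int_{\partial \Omega} \phi \geq c \, e^{-k(b-1)} - A \, e^{-kb} \geq e^{-kb},\]
provided that $\delta$ is small. Thus, $F_{p,\tau}$ increases by at least $(4\pi\tau)^{-\frac{n}{2}} \, e^{-k^2\tau-kb}$. For $\delta$ small, this exceeds $\exp(-\tau \, (k+\frac{\alpha}{2\delta})^2)$ for all $\tau \geq \alpha$, as claimed. \\

Necks of this kind occur in flows of bounded area and entropy: start from a convex body of revolution containing a conical piece of slope $(1-\frac{\eta}{2}) \, \delta$, and flow for a short time. We may then perform the $(\eta,\delta)$-surgery with $\tilde{\gamma}=\gamma$ and a fixed profile $\rho$. Therefore, the exponent in (\ref{defect}) is optimal. Proposition \ref{sharp.exponent} also shows that no other choice of cap inside the neck improves it.

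Finally, we allow modifications which are completely arbitrary. The bowl soliton \cite{Altschuler-Wu}, \cite{CSS} is the graph $\{z=f(y)\}$ of an entire convex radial function satisfying $\text{\rm div}(\frac{Df}{W}) = \frac{1}{W}$, where $W = \sqrt{1+|Df|^2}$.

\begin{proposition}
\label{bowl}
Let $\Omega = \{z \geq f(y)\}$, and let $\tilde{\Omega} \neq \Omega$ be a smooth closed domain which agrees with $\Omega$ outside a compact set. Let $\kappa$ be a probability measure with $\int e^{|w|} \, d\kappa(w) < \infty$, for instance a Dirac mass, and let $p = (0,2\tau)$. Then there exists $c>0$ such that, for all large $\tau$,
\[\int \big ( F_{p+w,\tau}(\partial \tilde{\Omega}) - F_{p+w,\tau}(\partial \Omega) \big ) \, d\kappa(w) \geq c \, \tau^{-\frac{n}{2}} \, e^{-\tau}.\]
\end{proposition}

\textbf{Proof.}
The unit vector field $V = \frac{1}{W} \, (Df,-1)$ satisfies $\text{\rm div}(e^z V)=0$. Let $B$ be a large ball containing the modified region, and let $\tilde{\nu}$ be the outward normal of $\tilde{\Omega}$. Then
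\[\int_{\partial \Omega \cap B} e^z = \int_{\partial \tilde{\Omega} \cap B} e^z \, \langle V,\tilde{\nu} \rangle \leq \int_{\partial \tilde{\Omega} \cap B} e^z.\]
If equality holds, then $z-f(y)$ is locally constant on $\partial \tilde{\Omega}$. In that case, each component of $\partial \tilde{\Omega}$ is a translate of the bowl, which forces $\tilde{\Omega}=\Omega$. Hence, the inequality is strict. By dominated convergence,
\begin{align*}
(4\pi\tau)^{\frac{n}{2}} \, e^\tau \int G_\tau(x-p-w) \, d\kappa(w) &= \int e^{z-w_{n+1}-\frac{|x-w|^2}{4\tau}} \, d\kappa(w) \\
&\to e^z \int e^{-w_{n+1}} \, d\kappa(w)
\end{align*}
uniformly on $B$ as $\tau \to \infty$. The proposition follows. \\

The same jump occurs for a closed hypersurface which agrees with the bowl on $B$. Far from its tip, the bowl consists of arbitrarily fine necks, whose radius $r$ and slope $\delta$ satisfy $\delta r \to n-1$ (see \cite{CSS}). Thus, no local surgery procedure preserves Huisken's formula, or any average of it against a compactly supported or Gaussian measure. Moreover, given any $k<1$, Proposition \ref{single.surgery} provides a surgery on such a neck which is $(k,\sigma)$-admissible for large $\sigma$. By contrast, for $k>1$, every surgery increases $\bar{F}^k_{p,\tau}$ for suitable $p$ and all large $\tau$. So the averaging scale in Theorem \ref{main}(a) is optimal for $\sigma \gg r^2$.

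\section{Flows in Riemannian manifolds}

\label{riemannian}

Let $X$ be a compact Riemannian manifold. Following White \cite{White}, we embed $X$ isometrically in some $\mathbb{R}^m$, and compute all Gaussian integrals there. A mean curvature flow in $X$ then has normal velocity $\vec{H}+P$ in $\mathbb{R}^m$, where $|P| \leq \beta$ for a constant $\beta$ depending only on $n$ and the embedding.

Lemma \ref{area.drop} applies without change, since the embedding preserves area and does not increase distances. For neck surgeries, we use normal coordinates, as in \cite{Brendle} and \cite{Brendle-Huisken2}.

\begin{proposition}
\label{riemannian.surgery}
Suppose that $\dim X = n+1$, and let $\alpha$ and $\delta \leq \eta \leq \eta_*$ be as in Proposition \ref{single.surgery}. Given $L>0$, there exists $r_0>0$ with the following property. Consider an $(\eta,\delta)$-surgery of size $r' \leq r \leq r_0$ which is contained in the ball of radius $Lr'$ around the origin in some tangent space $T_o X$. Then its image under $\exp_o$ is $(k,\sigma)$-admissible in $\mathbb{R}^m$ whenever (\ref{condition}) holds.
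\end{proposition}

\textbf{Proof.}
Let $f$ denote $\exp_o$, viewed as a map into $\mathbb{R}^m$, and let $f_0$ be the affine isometric map which agrees with $f$ to first order at the origin. If $\phi \in \mathcal{W}(k,\sigma)$, then $\phi \circ f_0$ belongs to the corresponding class on $T_o X$. Since $kr' \leq \frac{n}{\delta}$ and the length is at most $2L$, Proposition \ref{single.surgery} gives
\[\int_{\tilde{N}} \phi \circ f_0 \leq \theta \int_N \phi \circ f_0,\]
where $\theta<1$ depends only on $n$, $\alpha$, $\delta$, and $L$. On the ball of radius $Lr'$, the map $f$ changes area elements by a factor $1+O(Lr')$, and
\[|\log \phi \circ f - \log \phi \circ f_0| \leq k \, |f-f_0| \leq C(X) \, \delta^{-1} L^2 \, r'.\]
If $r_0$ is small, these errors are absorbed by the factor $\theta$. \\

\begin{theorem}
\label{riemannian.monotonicity}
Let $M_t$ be a flow with surgery in $X$ all of whose surgeries are $(k,\sigma)$-admissible in $\mathbb{R}^m$. Then
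\[e^{\frac{\beta^2}{4} \, (t_0-t)} \, \bar{F}^k_{p,t_0-t}(M_t)\]
is nonincreasing as long as $t_0-t>0$ and $t_0-t \geq \sigma$. Moreover, if $0 \leq t_1 \leq t_2$ and $\tau = t_0-t_2 \geq \max\{\sigma,k^{-2}\}$, then
\[F_{p,t_0-t_2}(M_{t_2}) \leq e^{\frac{\beta^2}{4} \, (t_2-t_1)} \, F_{p,t_0-t_1}(M_{t_1}) + C \, e^{\frac{\beta^2}{4} \, t_2} \, \lambda(M_0) \, (k^2\tau)^m \, e^{-k^2\tau}.\]
\end{theorem}

\textbf{Proof.}
By (\ref{forcing}), Proposition \ref{general.weight} holds in $X$ if the integral is multiplied by $e^{\frac{\beta^2}{4} \, (t_0-t)}$. The proofs of Theorems \ref{averaged} and \ref{unaveraged} use nothing else about the flow. \\

In contrast to the Riemannian formula in \cite{Brendle}, the first statement of Theorem \ref{riemannian.monotonicity} has no additive error, and no upper bound on $t_0-t$ is needed.

\end{document}
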